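\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The logarithm in the wet-part bound]
{A short proof that the wet-part bound for random polytopes needs its logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of the theorems of B\'ar\'any, Fradelizi,
Goaoc, Hubard and Rote that compare the measure missed by a random polytope
with the measure of the wet part. The same arguments locate the critical
parameter of the wet part at $\ln n/n$, with constant~$1$, in every
dimension $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

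Choose $n$ points independently and uniformly in a convex body
$K\subset\R^d$, and call their convex hull $P_n$ a \emph{random polytope}.
The points of $K$ that $P_n$ tends to miss are those that lie in small caps.
The union $K_t$ of all caps of volume at most $t\vol K$ is known as the
\emph{wet part} of $K$, and B\'ar\'any and Larman showed that it governs the
missed volume.

\begin{theorem}[{\cite[Theorem~1]{BL}}]\label{th:BL}
For each $d$ there is a $c>0$ such that, once $n$ is large enough in terms
of $d$, all convex bodies $K\subset\R^d$ satisfy
\[
 \tfrac14\vol K_{1/n}\le \E[\vol(K\setminus P_n)]\le \vol K_{c/n}.
\]
\end{theorem}

\subsection{Results for general measures}

Now let $x_1,\dots,x_n$ be independent points drawn from an arbitrary Borel
probability measure $\mu$ on $\R^d$, and let
$P_n^\mu=\conv\{x_1,\dots,x_n\}$. All halfspaces are closed. The wet part
$W_t^\mu$ is the union of the halfspaces $h$ with $\mu(h)\le t$. The two
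quantities to be compared are\footnote{The set $W_t^\mu$ is a projection of
the Borel set of pairs $(x,h)$ with $x\in h$ and $\mu(h)\le t$, so it is
measurable for the completion of $\mu$.}
\[
 w^\mu(t)=\mu(W_t^\mu)\qquad\text{and}\qquad M^\mu(n)=\E[1-\mu(P_n^\mu)].
\]
B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote~\cite[Theorem~2]{BFGHR} proved
the following bounds with $c=d+2$.

\begin{theorem}\label{th:bounds}
Fix $d\ge1$ and $c>1$. There is a sequence $\eps(n)\to0$, depending only on
$c$ and $d$, such that every probability measure $\mu$ on $\R^d$ and every
$n\ge2$ satisfy
\[
 \tfrac14 w^\mu(\tfrac1n)\le M^\mu(n)\le
 w^\mu(c\tfrac{\ln n}{n})+\tfrac{\eps(n)}{n}.
\]
\end{theorem}

Unlike Theorem~\ref{th:BL}, this has a logarithm in the upper bound. The main
theorem of~\cite{BFGHR} is an example designed to show that the logarithm has
to be there. That theorem \cite[Theorem~3]{BFGHR}, including the
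strengthenings announced just after it, is contained in part~(i) below.

\begin{theorem}\label{th:main}
For every $d\ge2$ there is a probability measure $\nu$ on $\R^d$ that has
compact support, vanishes on hyperplanes, satisfies $w^\nu(t)\to0$ as
$t\to0$, and has the following two properties.
\begin{itemize}
\item[(i)] For every $C>0$, infinitely many $n$ satisfy
\[
 M^\nu(n)>\tfrac12\, w^\nu\bigl(C\tfrac{\log_2 n}{n}\bigr).
\]
\item[(ii)] For every $0<c<1$, there is an infinite sequence of values of $n$
along which
\[
 M^\nu(n)\ge n^{-c+o(1)}\qquad\text{and}\qquad
 w^\nu(c\tfrac{\ln n}{n})\le n^{-1+o(1)}.
\]
\end{itemize}
\end{theorem}

Part~(ii) appears to be new. It shows that for $c<1$ the upper bound of
Theorem~\ref{th:bounds} fails by a power of $n$, for one fixed measure. We
include it because the inequality in~(i) does not by itself force the
logarithm; see Section~\ref{s:one}.

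From~\cite{BFGHR} we keep the idea of concentric circles with rapidly
decreasing masses, and the description of their wet parts. The proof there
goes on to estimate arcs, compares them with explicit doubly exponential
sequences, and bounds $M^\nu(n)$ through Efron's formula and a conditional
count of vertices. We need none of these steps. The masses are defined in
terms of the arcs, so no arc has to be estimated. The random polytope enters
only through the elementary inequality
\begin{equation}\label{eq:lower}
 M^\mu(n)\ge(1-t)^n\,w^\mu(t)\qquad(0\le t\le1),
\end{equation}
which is used in~\cite{BL,BFGHR} with $t=1/n$. Since no geometric quantity is
computed, all dimensions are handled at once.

Pafis~\cite{Pafis} recently proved that a non-atomic measure satisfies
$M^\mu(n)=O(w^\mu(1/n))$ if and only if $w^\mu(2t)=O(w^\mu(t))$ as $t\to0$,
and Giannopoulos and Pafis~\cite{GP} established this doubling condition for
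log-concave measures. Pafis's proof that doubling is necessary amounts to
\eqref{eq:lower} with $t=2/n$. Our proof of~(ii) uses it in the same way with
$t$ of order $\ln n/n$.

The upper bound of Theorem~\ref{th:bounds} is obtained in~\cite{BFGHR}, after
Vu~\cite{Vu}, from an $\eps$-net theorem~\cite{KPW}. We use instead the point
of $P_n^\mu$ nearest to a given point. This idea is due to Hayakawa, Lyons and
Oberhauser~\cite[Section~3]{HLO}, whose estimates also imply the bound for
every $c>1$. They prove a recursion for measures with a density and reach
general measures by smoothing. We replace both steps by one double count.

\subsection{Consequences for the number of vertices}

If $\mu$ has no atoms, Efron's formula~\cite{Ef} expresses the expected number
of vertices as $\E[f_0(P_n^\mu)]=nM^\mu(n-1)$. This recovers
\cite[Theorem~4]{BFGHR} as follows. Apply~\eqref{eq:lower} to $n-1$ points
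with $t=1/n$, and Theorem~\ref{th:bounds} with a constant strictly between $1$
and $c$. For every $c>1$ we get
\[
 \tfrac1e\,n\,w^\mu(\tfrac1n)\le\E[f_0(P_n^\mu)]\le
 n\,w^\mu(c\tfrac{\ln n}n)+o(1),
\]
uniformly in $\mu$. Moreover, $M^\nu(n-1)\ge M^\nu(n)$, so
Theorem~\ref{th:main}(i) gives
$\E[f_0(P_n^\nu)]>\frac12 n\,w^\nu(C\log_2n/n)$ for infinitely many $n$.

\bigskip

Section~\ref{s:circles} discusses two small examples.
Theorem~\ref{th:bounds} is proved in Section~\ref{s:bounds} and
Theorem~\ref{th:main} in Section~\ref{s:main}; the latter proof uses
only~\eqref{eq:lower}. Superscripts are omitted from now on.

\section{Wet part: one circle versus two}\label{s:circles}

\subsection{One circle}\label{s:one}

Take the uniform measure on a circle. The polygon $P_n$ meets the circle in at
most $n$ points, so
\[
 M(n)=1>\tfrac12\,w(t)\qquad\text{for all $n$ and all $t$.}
\]
This already proves \cite[Theorem~3]{BFGHR} as it is stated, with a non-atomic
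measure of compact support and for every $C$. But here $w\equiv1$, so the
example says nothing about the logarithm. The measure of~\cite{BFGHR} is not
degenerate in this way. For this reason Theorem~\ref{th:main} asks for
$w(t)\to0$ and spells out the necessity of the logarithm in~(ii).

\subsection{Two circles}\label{s:two}

The source of the logarithm can be seen in the two-circle measure
of~\cite[Section~2.1]{BFGHR}. For $0<\tau<1/3$, spread the masses $1-3\tau$
and $3\tau$ uniformly over concentric circles of radii $1$ and $2$. A tangent
of the inner circle cuts off a third of the outer one. Hence the smallest
measure of a halfplane containing a given point of the inner circle is $\tau$,
and $w(t)=3\tau$ for $t<\tau$. The polygon $P_n$ misses almost all of the
outer circle, and it misses each point of the inner circle with probability at
least $(1-\tau)^n$. For $\tau=(1+\ln n)/n$ we obtain
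\[
 M(n)-w(\tfrac{\ln n}n)\ge(1-3\tau)(1-\tau)^n=\frac{1+o(1)}{en}.
\]
So Theorem~\ref{th:bounds} is false for $c=1$ in the plane, and therefore in
every dimension $d\ge2$. This measure depends on $n$. To serve infinitely many
$n$ with one measure, we will use infinitely many circles.

\section{Proof of Theorem~\ref{th:bounds}}\label{s:bounds}

Both bounds start from Fubini's theorem, in the form
\begin{equation}\label{eq:fubini}
 M(n)=\int\Pr[x\notin P_n]\,d\mu(x).
\end{equation}

\subsection{Lower bound}

This is the argument of~\cite{BL,BFGHR}. A point $x\in W_t$ lies in a
halfspace of measure at most $t$. With probability at least $(1-t)^n$ the
sample avoids this halfspace, and then $x\notin P_n$. Integrating over $W_t$
proves~\eqref{eq:lower}. Now take $t=1/n$ and use $(1-1/n)^n\ge1/4$ for
$n\ge2$.\qed

\subsection{Upper bound}

For measures with a density, the next lemma is what one gets by iterating the
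recursion of~\cite{HLO}. The count that proves it is of a kind familiar from
random sampling in computational geometry~\cite{CS} and from sample
compression~\cite{LW}.

\begin{lemma}\label{l:point}
If $0\le t<1$, $x\notin W_t$ and $d\le m\le n$, then
\[
 \Pr[x\notin P_n]\le\frac{\binom nd}{\binom md}\,(1-t)^{n-m}.
\]
\end{lemma}

\begin{proof}
Place the origin at $x$. For an $m$-element set $J\subseteq\{1,\dots,n\}$, let
$y_J$ be the point of $\conv\{x_j:j\in J\}$ nearest to the origin. Call $J$
\emph{good} if $\langle y_J,x_k\rangle>0$ for all $k\notin J$. The set
$\{z:\langle y_J,z\rangle\le0\}$ is a halfspace containing $x$, or all of
$\R^d$, so its measure exceeds $t$. Since $y_J$ is independent of the points
$x_k$ with $k\notin J$, the set $J$ is good with probability at most
$(1-t)^{n-m}$.

Suppose that $0\notin P_n$, and let $y$ be the point of $P_n$ nearest to the
origin. Then $\langle y,z\rangle\ge|y|^2>0$ for all $z\in P_n$. In particular,
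$y$ is a convex combination of sample points in the hyperplane
$\langle y,z\rangle=|y|^2$. By Carath\'eodory's theorem in this hyperplane,
$y\in\conv\{x_j:j\in I\}$ for some set $I$ of $d$ indices. Every
$J\supseteq I$ has $y_J=y$ and is therefore good. Hence
\[
 \binom{n-d}{m-d}\Pr[0\notin P_n]\le\E[\text{number of good sets}]
 \le\binom nm(1-t)^{n-m},
\]
and the lemma follows from $\binom nm\binom md=\binom nd\binom{n-d}{m-d}$.
\end{proof}

Fix $\delta>0$ with $c(1-\delta)>1$, and put $t=c\ln n/n$ and
$m=\lfloor\delta n\rfloor$. The lemma applies when $n$ is large in terms of
$c$ and $d$. In~\eqref{eq:fubini}, bound the integrand by $1$ on $W_t$ and by
the lemma elsewhere:
\[
 M(n)\le w(t)+\frac{\binom nd}{\binom md}\,e^{-t(n-m)}
 \le w(t)+(\delta^{-d}+o(1))\,n^{-c(1-\delta)}.
\]
The last term is $o(1/n)$ and does not depend on $\mu$. For the finitely many
remaining $n$, set $\eps(n)=n$.\qed

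\section{Proof of Theorem~\ref{th:main}}\label{s:main}

\subsection{The construction}

Take any bounded sequence $0<r_1<r_2<\cdots$, and let $S_i\subset\R^d$ be the
sphere of radius $r_i$ about the origin. Let $h_i=\{z:z_1\ge r_i\}$, a
halfspace that touches $S_i$ in one point, and let $\theta_i\in(0,\frac12)$ be
the fraction of $S_{i+1}$ that lies in $h_i$. Define
\[
 s_1=1,\qquad s_{i+1}=(\theta_is_i)^i,
\]
so that $0<s_{i+1}<s_i/2$. The measure $\nu$ spreads the mass $s_i-s_{i+1}$
uniformly over $S_i$, for every $i$. Thus $s_i$ is the total mass of
$S_i,S_{i+1},\dots$, and $\nu$ is a probability measure with compact support.
It vanishes on hyperplanes because $d\ge2$.

\subsection{The wet part}

Put $\tau_i=\nu(h_i)$. The halfspace $h_i$ meets $S_1,\dots,S_i$ in a null set
and contains at least the fraction $\theta_i$ of every later sphere, so
$\theta_is_{i+1}\le\tau_i\le s_{i+1}$. By definition, both $\theta_i$ and
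$s_i$ are at least $s_{i+1}^{1/i}$. Therefore
\begin{equation}\label{eq:chain}
 s_{i+1}^{1+1/i}\le\tau_i\le s_{i+1}\le s_i^{\,i}.
\end{equation}

The rotated copies of $h_i$ cover $S_i,S_{i+1},\dots$, and any halfspace that
meets one of $S_1,\dots,S_i$ contains such a copy. As $\nu$ is rotation
invariant,
\begin{equation}\label{eq:jump}
 w(\tau_i)\ge s_i,\qquad\text{and}\qquad
 w(t)\le s_{i+1}\ \text{ for }t<\tau_i.
\end{equation}
In particular, $w(t)\to0$ as $t\to0$.

\subsection{The random polytope}\label{s:random}

By \eqref{eq:lower} and \eqref{eq:jump}, for all $n$ and $i$,
\begin{equation}\label{eq:miss}
 M(n)\ge(1-\tau_i)^ns_i .
\end{equation}
Each part of the theorem now follows by choosing $n$ in terms of $i$ and
letting $i\to\infty$.

\medskip
\emph{Part}~(i). Take $n=\lceil s_i^{-3}\rceil$. For large $i$,
\eqref{eq:chain} gives
\[
 \tau_{i-1}\ge s_i^2\ge n^{-2/3}>C\tfrac{\log_2n}n
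 \qquad\text{and}\qquad n\tau_i\le2s_i^{\,i-3}<\tfrac12 .
\]
Hence, by \eqref{eq:miss} and \eqref{eq:jump},
\[
 M(n)\ge(1-n\tau_i)s_i>\tfrac12s_i\ge\tfrac12\,w\bigl(C\tfrac{\log_2n}n\bigr).
\]

\emph{Part}~(ii). Take the smallest $n\ge3$ with $c\ln n/n<\tau_i$. Then
$n\to\infty$, and minimality gives $\tau_i=(c+o(1))\ln n/n$. Consequently
$\tau_i=n^{-1+o(1)}$ and $(1-\tau_i)^n=n^{-c+o(1)}$. By
\eqref{eq:chain}--\eqref{eq:miss},
\begin{gather*}
 w(c\tfrac{\ln n}n)\le s_{i+1}\le\tau_i^{\,i/(i+1)}=n^{-1+o(1)},\\
 M(n)\ge(1-\tau_i)^n\,\tau_i^{1/i}=n^{-c+o(1)}.
\end{gather*}
This proves Theorem~\ref{th:main}.\qed

\medskip
Since $n\tau_i\to0$ in the proof of~(i), the factor $\frac12$ there can be
replaced by any number below $1$.

\subsection{Measures with a density}

As suggested in~\cite{BFGHR}, the spheres can be thickened. Keep $r_i$,
$\theta_i$ and $s_i$, and spread the mass $s_i-s_{i+1}$ uniformly over a shell
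$r_i\le|z|\le r_i'$. Choose $r_i'\in(r_i,r_{i+1})$ so close to $r_i$ that the
slab $r_i\le z_1\le r_i'$ contains at most the fraction
$\theta_is_{i+1}/(i+1)$ of each sphere about the origin of radius at least
$r_1$.

The part of the $i$th shell in $h_i$ lies in this slab, and $h_i$ contains
less than half of each later shell. So we still have
$\theta_is_{i+1}\le\tau_i\le s_{i+1}$, and \eqref{eq:chain} holds. The
halfspace $z_1\ge r_i'$ has measure at least $\frac{i}{i+1}\tau_i$, so
\eqref{eq:jump} holds with the condition $t<\frac{i}{i+1}\tau_i$ in place of
$t<\tau_i$. Using this threshold in Section~\ref{s:random} changes none of the
asymptotics. Thus $\nu$ in Theorem~\ref{th:main} may be taken absolutely
continuous.

\end{document}
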